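\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\algo}{\textsc{Hexagon Packing}\xspace}
\newcommand{\PP}{\textsc{Pair Packing}\xspace}
\newcommand{\SP}{\textsc{Shelf Packing}\xspace}
\newcommand{\D}{\mathcal D}
\newcommand{\Hex}{\mathcal H}

\title{Packing Squares into a Disk:\\ A Short Proof of the Optimal Worst-Case Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, computer-free proof of a theorem by Fekete, Gurunathan, Juneja, Keldenich, Kleist and Scheffer: squares of total area at most $8/5$ always fit into a disk of radius~$1$, and no larger constant has this property. The original proof combines an extensive case analysis with interval arithmetic in up to nine variables. We place the two largest squares side by side and pack all others in shelves into one fixed hexagon. Two sides of this hexagon have slope $\pm1$, which makes the area estimate for the shelves telescope. The analysis consists of two lemmas and four quadratic inequalities.
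\end{abstract}

\section{Introduction}

Deciding whether given squares fit into a container is difficult, while adding up their areas is easy. This motivates the \emph{critical packing density} of a container: the largest $\delta$ such that a packing exists whenever the total area of the objects is at most $\delta$ times that of the container. For squares in a disk, Fekete et al.~\cite{FGJKKS} showed that $\delta=8/(5\pi)$.

\begin{theorem}[\cite{FGJKKS}]\label{thm:main}
If the areas of a set of squares sum to at most $8/5$, then the set can be packed into the unit disk. For each $A>8/5$, some set of squares of total area $A$ has no such packing, even if rotations are allowed.
\end{theorem}

We present a new proof that is self-contained and can be checked by hand. Its packings are axis-parallel, and it applies to infinite sets as well as finite ones. The second half of the theorem is the easy one; we include the argument from~\cite{FGJKKS} for completeness.

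\begin{lemma}\label{lem:upper}
Two equal squares of total area $A>8/5$ do not fit into the unit disk.
\end{lemma}

\begin{proof}
Suppose that a square of side $s$ lies in the disk and its interior misses the center. After a rotation about the center, it is axis-parallel and lies in the half-plane $y\ge0$. One of its corners then has $|x|\ge s/2$ and $y\ge s$, so $s^2\le4/5$. Hence two squares with $s^2=A/2>4/5$ both contain the center in their interiors.
\end{proof}

For the first half, Section~\ref{sec:algorithm} describes an algorithm with two subroutines. Section~\ref{sec:subroutines} proves one lemma about each, and Section~\ref{sec:analysis} combines the two lemmas.

\subsection{Related work: geometric packing}

Moon and Moser~\cite{MoonMoser} used shelf packing to show that the critical density for squares in a square is $1/2$. Meir and Moser~\cite{MeirMoser} proved that squares with largest side $c\le\min\{w,h\}$ fit into a $w\times h$ rectangle if their total area is at most $c^2+(w-c)(h-c)$. We use the accounting behind these classical bounds, in which the first square of a shelf is charged to the preceding shelf. Shelf methods are also well established for containers with slanted sides; see Su~\cite{Su} for a recent example that packs triangles into trapezoids. The critical densities for disks in a square and for disks in a disk were found by Fekete, Morr and Scheffer~\cite{FMS} and by Fekete, Keldenich and Scheffer~\cite{FKS}, respectively.

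\subsection{Related work: computer-assisted proofs}

Placing a few large squares individually and treating the rest by a shelf bound is a familiar strategy. For example, Hougardy~\cite{Hougardy} combines it with a computer-generated case distinction to pack squares into a small rectangle.

The only earlier proof of Theorem~\ref{thm:main} that we know of is the one in~\cite{FGJKKS}. It chooses among three layouts. In the main layout, the largest square is pushed against the circle, the two pockets next to it are filled, and the remainder of the disk is cut into slices, each with its own shelves. The analysis develops several area bounds for pockets and slices and distinguishes cases by the number of slices. The resulting inequalities are verified by interval arithmetic, with a reported running time of under 1.5 hours.

From that proof we keep the idea of a horizontal cut that separates the largest square from a region filled with shelves. Two changes remove the need for pockets, nested shelves and computation. First, we cut off the \emph{two} largest squares. The exact constant $8/5$ then matters only for placing this pair, and the estimates for all other squares have room to spare. Second, we spend this room on replacing the rest of the disk by a polygon in which the shelf bound has a closed form, regardless of the number of shelves.

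\section{A worst-case optimal algorithm}\label{sec:algorithm}

To obtain integer coordinates, we scale by $13$. Thus $\D$ is the disk of radius $13$ about the origin, and the squares have total area
\[
A\le \tfrac85\cdot169=270.4 .
\]
We identify squares with their side lengths and sort them as $s_1\ge s_2\ge\cdots$; this is also possible for an infinite set, as $A$ is finite. We write
\[
a=s_1,\qquad b=s_2,\qquad c=s_3,\qquad S=a^2+b^2,
\]
where missing squares have side $0$. From $a^2\le A$ and $3c^2\le A$ we get $a<18$ and $c<10$.

The half-width of $\D$ at height $\pm y$ is $u(y)=\sqrt{169-y^2}$. Since $5^2+12^2=13^2$, the disk contains the hexagon with vertices $(\pm12,-5)$, $(\pm12,5)$ and $(\pm5,12)$, that is,
\[
\Hex=\{(x,y): -5\le y\le12,\ |x|\le\ell(y)\},\qquad\text{where }\ \ell(y)=\min\{12,\,17-y\}.
\]

\subsection{Outline of \algo}

Our algorithm, \algo, cuts $\D$ along a line $y=p$. It puts $a$ and $b$ below the cut by \PP, and all other squares into the part of $\Hex$ above the cut by \SP; see Figure~\ref{fig:algo}. The height of the cut is
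\[
p=\max\{-5,\,p_1,\,p_2\},\qquad\text{where}\quad
p_1=a-u(a/2),\qquad
p_2=\begin{cases}a-u(b)&\text{if }S\le169,\\ \theta a/2&\text{if }S>169.\end{cases}
\]
For $S>169$, the number $\theta\in(0,1]$ is defined by
\begin{equation}\label{eq:theta}
(1-\theta)\sqrt S+\theta\sqrt{5S/8}=13 .
\end{equation}
It exists because $S\le\frac85\cdot169$, so that $\sqrt{5S/8}\le13<\sqrt S$.

The bound $p\ge p_1$ will make room for $a$, and $p\ge p_2$ will make room for $b$ next to it. We have $p_1\le a/2$ because $a/2<9<u(a/2)$, and $p_2\le0$ if $S\le169$. Therefore
\begin{equation}\label{eq:range}
-5\le p\le a/2<9 .
\end{equation}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.23]
\draw[thick] (0,0) circle (13);
\draw[fill=black!30] (-6.5,-11.258) rectangle ++(8,8);
\draw[fill=black!30] (2.089,-9.758) rectangle ++(6.5,6.5);
\foreach \x/\s in {-12/5.5,-6.5/5,-1.5/4.5,3/4.5,7.5/4}
  \draw[fill=black!8] (\x,-3.258) rectangle ++(\s,\s);
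\foreach \x/\s in {-10.758/4,-6.758/3,-3.758/2.5,-1.258/2,0.742/2,2.742/2,4.742/2,6.742/2}
  \draw[fill=black!8] (\x,2.242) rectangle ++(\s,\s);
\draw[thick,dashed] (-12,-5)--(12,-5)--(12,5)--(5,12)--(-5,12)--(-12,5)--cycle;
\draw (14,-3.258)--(-14.5,-3.258) node[left] {$y=p$};
\node at (-2.5,-7.7) {$a$};
\node at (5.3,-7.2) {$b$};
\node at (-9.25,-0.5) {$c$};
\node at (0,8.5) {$\Hex$};
\node[below right] at (12,-5) {$(12,-5)$};
\node[right] at (12.2,5) {$(12,5)$};
\node[above right] at (5,12) {$(5,12)$};
\end{tikzpicture}
\caption{A packing produced by \algo. The hexagon $\Hex$ is dashed.}
\label{fig:algo}
\end{figure}

\subsection{Subroutines of \algo}

\begin{description}
\item[\normalfont\PP.]
Let $\alpha=a-p$ and $\beta=\max\{b-p,\,b/2\}$. Place $a$ with its lower left corner at $(-u(\alpha),-\alpha)$, and $b$ with its lower right corner at $(u(\beta),-\beta)$.

\item[\normalfont\SP.]
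Process $s_3,s_4,\dots$ in order. The square $s_3$ opens the first shelf, at height $p$. When a square $h$ is to open a shelf at height $y$, the subroutine \emph{fails} if $y+h>12$. Otherwise, $h$ is placed with its lower left corner at $(-\ell(y+h),\,y)$. Each following square $s$ is put directly to the right of its predecessor, with its bottom at height $y$, provided that its right side has $x$-coordinate at most $\ell(y+s)$. The first square that violates this condition opens the next shelf, at height $y+h$.
\end{description}

On $[-5,12]$, the function $\ell$ is nonincreasing and satisfies $2\ell\ge10>c$. Hence all squares placed by \SP lie in $\Hex$, above the cut, and they do not overlap. If the subroutine never fails, it places each of $s_3,s_4,\dots$.

\section{Analysis of subroutines}\label{sec:subroutines}

\subsection{Pair Packing}

\begin{lemma}\label{lem:pair}
\PP places $a$ and $b$ in $\D$, below the line $y=p$ and without overlap.
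\end{lemma}

\begin{proof}
From $p_1\le p\le a/2$ we get $a/2\le\alpha\le u(a/2)$ and $b/2\le\beta\le\alpha$. Consequently, $u(\beta)\ge u(\alpha)\ge a/2\ge b/2$. Thus $a$ lies in the rectangle $[-u(\alpha),u(\alpha)]\times[-\alpha,\alpha]$ and $b$ lies in the rectangle $[-u(\beta),u(\beta)]\times[-\beta,\beta]$, both of which are inscribed in $\D$. The top sides of the squares are at heights $a-\alpha=p$ and $b-\beta\le p$. The squares do not overlap if
\begin{equation}\label{eq:pair}
u(\alpha)+u(\beta)\ge a+b .
\end{equation}
Lowering $p$ can only increase $\alpha$ and $\beta$, so it suffices to prove \eqref{eq:pair} for $p=p_2$.

Let $S\le169$. Then $\alpha=u(b)$, so $u(\alpha)=b$. Since $p\le0$ and $b\le a$, we also have
\[
a^2+\beta^2=a^2+(b-p)^2\le b^2+(a-p)^2=169,
\]
so $u(\beta)\ge a$, and \eqref{eq:pair} follows.

Let $S>169$, and consider the points
\[
P=(1-\theta)\,(b,a)+\theta\Bigl(\frac{3a+5b}{8},\frac a2\Bigr),\qquad
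Q=(1-\theta)\,(a,b)+\theta\Bigl(\frac{5a+3b}{8},\frac b2\Bigr).
\]
By convexity of $t\mapsto t^2$,
\[
\Bigl(\frac{3a+5b}{8}\Bigr)^2+\frac{a^2}{4}\le\frac{3a^2+5b^2}{8}+\frac{a^2}{4}=\frac{5S}{8},
\]
and the same holds with $a$ and $b$ exchanged. So $P,Q\in\D$ by \eqref{eq:theta} and the triangle inequality. The $y$-coordinate of $P$ is $a-\theta a/2=\alpha$, and that of $Q$ is $b-\theta b/2\ge\beta$. Hence their $x$-coordinates are at most $u(\alpha)$ and $u(\beta)$, respectively. These $x$-coordinates sum to $a+b$, which proves \eqref{eq:pair}.
\end{proof}

\subsection{Shelf Packing}

The next lemma bounds the area of any sequence on which \SP fails. The key point is that, between the slanted sides of $\Hex$, each shelf pays for the entire trapezoid that contains the next shelf.

\begin{lemma}\label{lem:shelf}
If \SP fails, then the total area $B=A-S$ of $s_3,s_4,\dots$ satisfies
\begin{equation}\label{eq:B1}
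B\ \ge\ 119+\tfrac23c^2+(24-c)(5-p-c)\ =\ 239-24p-(29-p)c+\tfrac53c^2 .
\end{equation}
If in addition $p+c\ge5$, then
\begin{equation}\label{eq:B2}
B\ \ge\ \tfrac12(17-p)^2-25-\tfrac14(5-p)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $k\ge0$ shelves are opened, by the squares $h_1,\dots,h_k$, and that the subroutine fails at the square $h_{k+1}$. Thus $c=h_1\ge\dots\ge h_{k+1}$. Put $y_i=p+h_1+\dots+h_i$, with $y_0=p$. Then $y_k\le12<y_{k+1}<22$, so
\begin{equation}\label{eq:end}
(17-y_{k+1})^2\le25 .
\end{equation}

For $1\le i\le k$, charge to shelf $i$ all of its squares except the first, together with $h_{i+1}$. Each of these has side at least $h_{i+1}$. The shelf starts at $x=-\ell(y_i)$, and $h_{i+1}$ would have ended beyond $x=\ell(y_{i-1}+h_{i+1})$. The charged area is therefore at least
\[
T_i=h_{i+1}\bigl(\ell(y_i)+\ell(y_{i-1}+h_{i+1})-h_i\bigr).
\]
No square is charged twice and $h_1$ is not charged at all, so $B\ge c^2+T_1+\dots+T_k$.

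Let $j\in\{1,\dots,k+1\}$ be the smallest index with $y_j\ge5$. For $i<j$, both values of $\ell$ in $T_i$ equal $12$, so
\[
T_i\ge(24-c)\,h_{i+1}=(24-c)(y_{i+1}-y_i).
\]
For $j\le i\le k$, we substitute $\ell(y)=17-y-\max\{0,5-y\}$ and obtain
\[
T_i=h_{i+1}(34-2y_i-h_{i+1})-e_i=(17-y_i)^2-(17-y_{i+1})^2-e_i,
\]
where $e_i=h_{i+1}\max\{0,\,5-y_{i-1}-h_{i+1}\}$. We have $e_i=0$ for $i>j$, and $e_i\le\frac14(5-y_{j-1})^2$ for $i=j$. Both sums telescope, and \eqref{eq:end} yields
\begin{equation}\label{eq:master}
B\ge c^2+(24-c)(y_j-y_1)+(17-y_j)^2-25-\tfrac14(5-y_{j-1})^2 .
\end{equation}
This includes the case $j=k+1$, in which the second sum is empty and $(17-y_j)^2-25\le0$.

If $p+c\ge5$, then $j=1$, and \eqref{eq:B2} follows from \eqref{eq:master} and $c^2+(17-p-c)^2\ge\frac12(17-p)^2$.

To prove \eqref{eq:B1}, write $y_j=5+v$, so that $5-y_{j-1}=h_j-v$. This number equals $c-v$ if $j=1$, and it lies between $0$ and $c-v$ if $j>1$. In both cases, \eqref{eq:master} gives
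\begin{align*}
B&\ge c^2+(24-c)(5-p-c+v)+(12-v)^2-25-\tfrac14(c-v)^2\\
&=119+\tfrac23c^2+(24-c)(5-p-c)+\tfrac1{12}(3v-c)^2 .\qedhere
\end{align*}
\end{proof}

\section{Analysis of the main algorithm}\label{sec:analysis}

By Lemma~\ref{lem:pair}, \algo packs all squares into $\D$ unless \SP fails. We assume that it fails and show that $A=S+B\ge272$, contradicting $A\le270.4$. There is one case for each of the four expressions in the definition of $p$.

\subsection{Analysis for $p=-5$}

By $S\ge2c^2$ and \eqref{eq:B1},
\[
A\ge359-34c+\tfrac{11}3c^2\ge359-\tfrac{867}{11}>280 .
\]

\subsection{Analysis for $p=p_1$}

Here $(a-p)^2+a^2/4=169$, or equivalently $(5a-4p)^2=3380-4p^2$. By \eqref{eq:range}, the right-hand side exceeds $55^2$ and $5a-4p\ge0$. Thus $a>11+0.8p>0$. Using $b\ge c$, the bound \eqref{eq:B1} and $\frac83>\frac52$, we obtain
\begin{align*}
A&\ge(11+0.8p)^2+239-24p-(29-p)c+\tfrac52c^2\\
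&\ge(11+0.8p)^2+239-24p-\tfrac1{10}(29-p)^2\\
&=275.9-0.6p+0.54p^2>275 .
\end{align*}

\subsection{Analysis for $p=p_2$ and $S\le169$}

Here $p\le0$ and $a=u(b)+p$, so $S=169+2p\,u(b)+p^2$. By the Cauchy--Schwarz inequality, $2u(b)+c\le2u(b)+b\le13\sqrt5<30$. Hence \eqref{eq:B1} gives
\begin{align*}
A&\ge408+p^2+\bigl(2u(b)+c-24\bigr)p+\tfrac53c^2-29c\\
&\ge408+(p^2+6p)+\bigl(\tfrac53c^2-29c\bigr)\\
&\ge408-9-126.15>272 .
\end{align*}

\subsection{Analysis for $p=p_2$ and $S>169$}

If $p+c<5$, the first form of \eqref{eq:B1} shows that $B\ge119$, so $A>288$. Let $p+c\ge5$. From \eqref{eq:theta}, $\sqrt{5/8}<4/5$ and $\sqrt S\ge a$ we get
\[
\sqrt S-13=\theta\bigl(1-\sqrt{5/8}\,\bigr)\sqrt S\ge\theta a/5=0.4p>0 .
\]
Together with \eqref{eq:B2}, this yields
\[
A\ge(13+0.4p)^2+\tfrac12(17-p)^2-25-\tfrac14(5-p)^2=272+0.41(p-5)^2\ge272 .
\]

All four cases are contradictory, so \algo succeeds. With Lemma~\ref{lem:upper}, this proves Theorem~\ref{thm:main}.\qed

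\section{Conclusion and future directions}

One cut and one run of shelf packing suffice to reach the critical density $8/(5\pi)$ for squares in a disk. The proof also shows that, near the threshold, the two largest squares are the only obstruction. Before the final contradiction, we used only $S\le270.4$ and $c<10$. Hence squares of total area less than $272/169\approx1.609$ fit into the unit disk whenever the two largest have total area at most $8/5$.

We have not tried to optimize this constant, and it would be interesting to know its best value. Another question is whether inscribed polygons or polytopes lead to equally short proofs for other curved containers, such as ellipses or balls.

\end{document}
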